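# The exact Lipschitz gain of holomorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best modulus of continuity shared by all holomorphic Lipschitz-$\alpha$ functions on a domain. We show that it is given, up to constants and localization, by a weighted integral of the Carathéodory distance. This yields an explicit estimate for every smoothly bounded domain and every pair of points. On finite type domains defined by sums of squares, we prove that for small $\alpha$ the best modulus on the boundary is $d_L^{2\alpha}$, where $d_L$ is the Carnot–Carathéodory distance of the degenerate Levi form. We also compute the best modulus near the origin of D'Angelo's domain $\operatorname{Re}w+|z_1^2-z_2^3|^2<0$.

## 1. Introduction

Throughout, $n\ge2$ and $0<\alpha<1$. For an open set $D\subset\mathbb C^n$, let $[f]_\alpha$ be the Lipschitz-$\alpha$ seminorm on $D$, and put
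$$d^D_\alpha(p,q)=\sup\{|f(p)-f(q)|: f\in\mathcal O(D),\ [f]_\alpha\le1\},\qquad p,q\in\overline D .$$
A theorem on Lipschitz gain is an upper bound for $d_\alpha^D$. For a smoothly bounded domain $\Omega=\{r<0\}$ we write $d_\alpha=d^\Omega_\alpha$. Near a point $P\in b\Omega$ with outer unit normal $\nu$, we write $x_t=x-t\nu$. Constants in $\lesssim$ and $\approx$ may depend on $\alpha$ and the domains, but not on $p,q$.

### Previous results

Stein [St] discovered the gain from $\alpha$ to $2\alpha$ along complex tangential curves. Krantz [Kr] gave a general version in terms of the Kobayashi metric. Explicit versions are due to Chang and Krantz [CK] for finite type domains in $\mathbb C^2$, and to McNeal and Stein [MS] for convex domains of finite type.

For general domains, the best explicit results I know are the following two.

* **Ravisankar [R].** Let $\Omega$ be pseudoconvex, let $P$ have finite regular type $m$, and let $\alpha<1/m$. If $v$ is complex tangential at $P$ and the disc $\{P_\delta+\zeta v:|\zeta|\le1\}$ lies in $\Omega$, then
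$$d_\alpha(P_\delta,P_\delta+v)\lesssim S(v)^\alpha,\qquad S(v)=\max_{|\zeta|\le1}r(P+\zeta v).\tag{1}$$
* **Chen and Yuan [CY].** If straight discs of radius $c\delta^{1/k}$ in a tangential direction fit inside the domain around the points $P_\delta$, and $\alpha<1/k$, then the gain in that direction is at least $k\alpha$. This covers some points of infinite type, including points near the origin of D'Angelo's domain, where [R] does not apply.

Both results are upper bounds along straight discs. We treat arbitrary pairs of points and obtain matching lower bounds.

### New results

Put $c_D(x,y)=\sup\{|g(x)-g(y)|:g\in\mathcal O(D),\ |g|\le1\}$. This is comparable to the Carathéodory distance truncated at $1$.

**Theorem A.** *Let $D_1\subset D_2\subset D_3$ be bounded open sets, and let $T_tx=x-t\nu$ or $T_tx=e^{-t}x$. Suppose there are $\kappa,t_0>0$ such that the ball $B(T_tx,\kappa t)$ lies in $D_{i+1}$ whenever $x\in D_i$, $i\in\{1,2\}$ and $0<t\le t_0$. Then for $p,q\in\overline{D_1}$,*
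$$d_\alpha^{D_3}(p,q)\ \lesssim\ \int_0^{t_0}c_{D_2}(T_tp,T_tq)\,t^{\alpha-1}dt\ \lesssim\ d_\alpha^{D_1}(p,q).$$

If $D$ is star-shaped with respect to a ball about $0$, take every $D_i=D$. The integral is then comparable to $d^D_\alpha$. Near any point of a Lipschitz boundary, take $D_i=\Omega\cap U_i$ for small concentric balls $U_1\Subset U_2\Subset U_3$, with a transversal translation. We call this the *local setting*.

For bounded $A,\delta\ge0$, put
$$\omega_k(A,\delta)=\int_0^1\Big(\frac{A}{A+\delta+t}\Big)^{1/k}t^{\alpha-1}dt\approx\begin{cases}A^{1/k}(A+\delta)^{\alpha-1/k},&k\alpha<1,\\ A^{1/k}\log\big(2+\frac1{A+\delta}\big),&k\alpha=1,\\ A^{1/k},&k\alpha>1.\end{cases}$$
Also put
$$A_k(p,v)=\sum_{i+j=k}\Big|\partial_\zeta^i\partial_{\bar\zeta}^j\,r(p+\zeta v)\big|_{\zeta=0}\Big| .$$

**Theorem B.** *Let $\Omega$ be any smoothly bounded domain.*

*(i) For all $p,q\in\overline\Omega$,*
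$$d_\alpha(p,q)\lesssim|p-q|+\sum_{1\le k\le1/\alpha}\omega_k\big(A_k(p,q-p),|r(p)|\big).\tag2$$

*(ii) If $\Omega$ is convex, of finite or infinite type, the two sides of (2) are comparable.*

*(iii) Let $\phi$ be a possibly singular holomorphic curve with $\phi(0)=P\in b\Omega$ and $r\circ\phi\le C|\phi-P|^T$, where $1\le T<1/\alpha$. For small $\zeta$ and $\delta\ge0$ with $\phi(\zeta)_\delta\in\overline\Omega$, we have $d_\alpha(P_\delta,\phi(\zeta)_\delta)\le C_\phi|\phi(\zeta)-P|^{T\alpha}$.*

Part (i) contains (1), as we show in §3. It needs no pseudoconvexity, no finite type, and no restriction on $\alpha\in(0,1)$.

On nonconvex domains, (2) can miss the true gain by a power. Our main theorem finds the true gain for a large class of them. Call $P\in b\Omega$ *branched strongly pseudoconvex* if $\Omega$ has a local defining function $\varrho\circ\Phi$, where

* $\Phi:(\mathbb C^n,P)\to(\mathbb C^N,0)$ is holomorphic with an isolated zero, and
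* $\varrho$ is a smooth local defining function of a domain that is strongly pseudoconvex at the boundary point $0$.

Let $\mu$ be the multiplicity of the ideal generated by the components of $\Phi$.

The condition holds at the origin of every finite type domain $\operatorname{Re}w+\sum|F_j(z,w)|^2<0$ with $F_j(0)=0$. It also holds at every boundary point of a bounded domain with defining function $\sum|\Phi_j|^2-1$. This class includes Herbort's domain, which motivated [R]. It also includes domains on which the Kobayashi and Carathéodory metrics are not comparable [E], and domains on which sup-norm estimates for $\bar\partial$ fail [Du].

For $p,q\in b\Omega$, let
$$d_L(p,q)=\inf_\gamma\int\Big(\sum r_{i\bar j}(\gamma)\,\gamma_i'\,\overline{\gamma_j'}\Big)^{1/2},$$
where $\gamma$ ranges over the complex tangential Lipschitz curves in $b\Omega$ from $p$ to $q$.

**Theorem C.** *Let $\Omega$ be smoothly bounded and pseudoconvex, and let $P$ be branched strongly pseudoconvex. If $\alpha<1/(2\mu)$, then*
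$$d_\alpha(p,q)\approx d_L(p,q)^{2\alpha}\qquad\text{for all }p,q\in b\Omega\text{ near }P.$$
*The lower bound holds for every $\alpha\in(0,1)$. For every $\mu$ there is a domain on which the upper bound fails at $\alpha=1/(2\mu)$.*

Thus Stein's theorem holds with Levi length in place of Euclidean length, and it is then sharp for every pair of points. For a particular domain the range of $\alpha$ can be larger. On Herbort's domain we obtain the whole range $\alpha<1/6$ of [R] (§6).

**Theorem D.** *Let $n\ge3$, let $F$ be a square-free holomorphic germ vanishing at $0\in\mathbb C^{n-1}$, and let $r=\operatorname{Re}w+|F(z)|^2$. Let $D$ be the intersection of $\{r<0\}$ with a small ball about $0$. For all $\alpha\in(0,1)$ and all $p=(z,w)$, $q=(z',w')$ in $\overline D$ near $0$,*
$$d^D_\alpha(p,q)\approx|p-q|+\omega_1(a_1,|r(p)|)+\omega_2(a_2,|r(p)|),$$
*where $a_1=\big|w'-w+2\overline{F(z)}\,(F(z')-F(z))\big|$ and $a_2=|F(z')-F(z)|^2$.*

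For $F=z_1^2-z_2^3$ this gives a complete, two-sided answer to the question in [R, Example 2.3].

I do not obtain an explicit two-sided formula on every pseudoconvex domain of finite type. In that generality the results are Theorem A and the upper bounds in Theorem B.

## 2. Proof of Theorem A

We use the Schwarz lemma in the following form:
$$c_D(x,y)\le2/R\quad\text{if }x+\zeta(y-x)\in D\text{ for all }|\zeta|<R.\tag3$$
The proof is a dyadic decomposition, as in the classical theorems of Jackson and Bernstein.

For $s\in[t_0/2,t_0]$, put
$$s_j=2^{-j}s,\qquad c_j=c_{D_2}(T_{s_j}p,T_{s_j}q),\qquad \Lambda(s)=\sum_{j\ge0}s_j^\alpha c_j .$$
The integral in the theorem equals $\int_{t_0/2}^{t_0}\Lambda(s)\,ds/s$. So it suffices to prove both inequalities for $\Lambda(s)$, uniformly in $s$.

Let $f\in\mathcal O(D_3)$ with $[f]_\alpha\le1$. We may assume that $f$ vanishes somewhere in $D_2$. Put $g_0=f$, and $g_j=f-f\circ T_{s_j}$ for $j\ge1$. Then $|g_j|\lesssim s_j^\alpha$ on $D_2$. Since $T_{s_j}\circ T_{s_j}=T_{s_{j-1}}$, the series $\sum g_j\circ T_{s_j}$ telescopes to $f$ on $\overline{D_1}$. Hence $|f(p)-f(q)|\lesssim\Lambda(s)$.

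Conversely, use Montel's theorem to choose $g_j\in\mathcal O(D_2)$ with $|g_j|\le1$ and $g_j(T_{s_j}p)-g_j(T_{s_j}q)=c_j$. Put $f=\sum s_j^\alpha\,g_j\circ T_{s_j}$. Then $f(p)-f(q)=\Lambda(s)$. For $x,y\in D_1$, (3) gives
$$|f(x)-f(y)|\lesssim\sum_j s_j^\alpha\min\{1,|x-y|/s_j\}\lesssim|x-y|^\alpha .$$
So $\Lambda(s)\lesssim d_\alpha^{D_1}(p,q)$. ∎

## 3. Proof of Theorem B

Put $K=\lfloor1/\alpha\rfloor$. In parts (i) and (ii), write $v=q-p$ and $\delta=|r(p)|$.

**(i)** If $|v|$ is bounded below, or if $p$ stays in a compact subset of $\Omega$, then $d_\alpha(p,q)\lesssim|v|$. By compactness we may therefore work in the local setting. Define $R$ by
$$\frac1R=C_1\Big(\sum_{k\le K}\Big(\frac{A_k(p,v)}{\delta+t}\Big)^{1/k}+\frac{|v|}{t^{1/(K+1)}}\Big).$$
If $C_1$ is large and $|\zeta|<R$, then $p_t+\zeta v\in U_2$, and Taylor's formula gives
$$r(p_t+\zeta v)\le-ct-\delta+\sum_{k\le K}A_k(p,v)R^k+C(R|v|)^{K+1}<0 .$$
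Thus $c_{D_2}(p_t,q_t)\le2\min\{1,1/R\}$. Since $\alpha>1/(K+1)$, Theorem A gives (2).

**(ii)** Let $x$ and $x+v'$ lie in a convex domain $G$. Let $R$ be the largest radius such that $x+\zeta v'\in G$ for $|\zeta|<R$. We use the standard estimate
$$c_G(x,x+v')\ge1/(2R+1).\tag4$$
To prove it, take a boundary point $x+\zeta_0v'$ with $|\zeta_0|=R$. Take a complex affine function $h$ that vanishes there and has $\operatorname{Re}h>0$ on $G$. Then $h(x+\zeta v')=h(x)(1-\zeta/\zeta_0)$, which forces $h(x)>0$. The function $(h-h(x))/(h+h(x))$ gives (4).

Now assume $0\in\Omega$, and take $G=\Omega$, $x=e^{-t}p$ and $v'=e^{-t}v$. Boundary distance is concave on $\Omega$, so $|r(x+\zeta v')|\lesssim|r(x)|\lesssim\delta+t$ for $|\zeta|\le R$. Let $R'=\min\{R,t^{1/(K+1)}/|v|\}$. Taylor's formula and the equivalence of norms on polynomials of degree at most $K$ give $A_k(x,v)R'^k\lesssim\delta+t$ for $k\le K$.

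Also $A_k(p,v)\le A_k(x,v)+Ct|v|^k$. Together with (4), this gives
$$\min\Big\{1,\Big(\frac{A_k(p,v)}{\delta+t}\Big)^{1/k}\Big\}\lesssim c_\Omega(e^{-t}p,e^{-t}q)+\frac{|v|}{t^{1/(K+1)}} .$$
Integrate and apply Theorem A. Linear functions show that $|v|\lesssim d_\alpha(p,q)$, so (ii) follows.

**(iii)** Let $l$ be the vanishing order of $\phi-P$. The map $\zeta\mapsto\phi(\zeta)_{\delta+t}$ sends the disc of radius $ct^{1/(lT)}$ into $D_2$. The pullback of any holomorphic function differs from its value at $0$ by $O(\zeta^l)$. The Schwarz lemma therefore gives
$$c_{D_2}(P_{\delta+t},\phi(\zeta)_{\delta+t})\lesssim\min\{1,|\zeta|^lt^{-1/T}\}.$$
Theorem A completes the proof. ∎

**Deduction of (1), uniformly in the direction.** Assume the hypotheses of (1), so that $m\le K$, and let $v$ be small. Put $A=\sum_{k\le K}A_k(P,v)$. No line has order of contact greater than $m$ at $P$, so $A\gtrsim|v|^m$ by compactness. Since $A_k(P_\delta,v)\le A_k(P,v)+C\delta|v|^k$, estimate (2) gives
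$$d_\alpha(P_\delta,P_\delta+v)\lesssim|v|\log(1/|v|)+A^\alpha\lesssim A^\alpha .$$

It remains to prove $A\lesssim S(v)$. Put $s=S(v)+|v|^{K+1}$, and let $Q$ be the Taylor polynomial of degree $K$ of $r(P+\zeta v)$. For a large constant $C$ and $|\zeta|\le1$, the point $P_{Cs}+\zeta v$ lies in $\Omega$, at boundary distance $\approx s+|Q(\zeta)|$.

The function $-\log\operatorname{dist}(\cdot,b\Omega)$ is plurisubharmonic and $Q(0)=0$. So the mean of $\log|Q|$ over the unit disc is at most $\log s+C$. By the Remez inequality, this mean is at least $\log A-C$. Hence $A\lesssim S(v)+|v|^{K+1}$. The last term can be absorbed because $A\gtrsim|v|^m$.

## 4. Finite holomorphic maps

Let $\Phi:(\mathbb C^n,0)\to(\mathbb C^N,0)$ have an isolated zero of multiplicity $\mu$. Then $\mu$ is the local degree of $L\Phi$ for a generic linear map $L:\mathbb C^N\to\mathbb C^n$.

Fix a small ball $B$ about $0$, with $\Phi$ holomorphic near $\overline B$ and nonzero on $\overline B\setminus\{0\}$. By Rouché's theorem, we can choose $B$, a closed ball $\mathcal L$ of generic linear maps, and $\eta>0$ with the following property. For each $L\in\mathcal L$, the map $\pi=L\Phi$ is proper of degree $\mu$ from $B\cap\{|\pi|<\eta\}$ onto $\{|y|<\eta\}$, and $\pi^{-1}(0)=\{0\}$.

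For $\Psi=\Phi$ or $\Psi=L\Phi$, let $E_\Psi(p,\sigma)$ be the connected component containing $p$ of
$$\{x\in B:|\Psi(x)-\Psi(p)|<\sigma\}.$$
These sets shrink to $\{0\}$ as $(p,\sigma)\to0$. Define
$$\Theta(p,q)=\inf\{\sigma:q\in E_\Phi(p,\sigma)\}.$$
Then $|\Phi(p)-\Phi(q)|\le\Theta(p,q)\lesssim|p-q|$. For $p\ne q$ we have $\Theta(p,q)>0$, because $\Phi$ has finite fibres. In this section $p$, $q$ and $\sigma$ are always small.

The first lemma is in the spirit of Mostowski's regular projection theorem [M].

**Lemma 1.** *There are $\varepsilon>0$ and a finite set $\mathcal L_0\subset\mathcal L$ such that, for each $p$ and $\sigma$, some $L\in\mathcal L_0$ satisfies $E_{L\Phi}(p,\varepsilon\sigma)\subset E_\Phi(p,\sigma)$.*

*Proof.* Near $0$, the image $X=\Phi(B)$ is an analytic set of pure dimension $n$. By Lelong's monotonicity theorem [Ch], the volume of $X\cap B(y,s)$ is $\approx s^{2n}$, uniformly for small $y\in X$ and small $s$. Put $y_0=\Phi(p)$. It follows that $X\cap\{\sigma/2\le|y-y_0|\le\sigma\}$ contains an $\varepsilon\sigma$-net $\{y_i\}$ with $O(\varepsilon^{-2n})$ points.

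Let $M=2+\max_{\mathcal L}\|L\|$. Call $y_i$ *bad* for $L$ if $|L(y_i-y_0)|<M\varepsilon\sigma$. Each $y_i$ is bad for a fraction $O(\varepsilon^{2n})$ of the maps $L\in\mathcal L$. So some $L$ has at most $C_0$ bad points, where $C_0$ is independent of $\varepsilon$, $p$ and $\sigma$.

Fix $\varepsilon$ with $4C_0\varepsilon<1$. Then some sphere $\{|y-y_0|=s\}$ with $\sigma/2<s<\sigma$ misses the closed $\varepsilon\sigma$-balls about all bad points. On the intersection of this sphere with $X$, we have $|L(y-y_0)|\ge2\varepsilon\sigma$.

Let $\mathcal L_0$ be a finite $\varepsilon$-net in $\mathcal L$, and replace $L$ by a nearest element of $\mathcal L_0$. The lower bound becomes $\varepsilon\sigma$. The connected set $E_{L\Phi}(p,\varepsilon\sigma)$ therefore misses $\{|\Phi-y_0|=s\}$, which gives the inclusion. ∎

**Lemma 2.** *If $g$ is holomorphic with $|g|\le1$ on $E_\Phi(p,\sigma)$, and $q\in E_\Phi(p,\sigma)$, then*
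$$|g(p)-g(q)|\lesssim(\Theta(p,q)/\sigma)^{1/\mu}.$$

*Proof.* Take $\pi=L\Phi$ from Lemma 1 and put $W=E_\pi(p,\varepsilon\sigma)$. Then $\pi:W\to B(\pi(p),\varepsilon\sigma)$ is a branched covering of some degree $d\le\mu$.

Put $\theta=2\Theta(p,q)$. We may assume $0<\|L\|\theta<\varepsilon\sigma$, since otherwise the estimate is trivial. Choose a path $\gamma$ from $p$ to $q$ in $E_\Phi(p,\theta)$. It lies in $W$.

We now use the classical continuity of roots. Counting points with multiplicity, put
$$Q(y,T)=\prod_{x\in W,\ \pi(x)=y}(T-g(x)).$$
This function is holomorphic in $y$ and bounded by $2^d$ for $|T|\le1$. For $x$ on $\gamma$ we have $Q(\pi(x),g(x))=0$, so the Schwarz lemma gives $|Q(\pi(p),g(x))|\lesssim\theta/\sigma$. Thus the connected set $g(\gamma)$ lies in a union of $d$ discs of radius $C(\theta/\sigma)^{1/d}$. This bounds its diameter as required. ∎

The next lemma is the main step in the lower bound. It separates points that are far apart for $\Theta$, even when $\Phi(p)=\Phi(q)$.

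**Lemma 3.** *There are a ball $B'$ about $0$ and an integer $m\ge1$ with the following property. For all $p\ne q$ near $0$, some $G\in\mathcal O(B')$ satisfies*
$$G(p)=0,\qquad G(q)=1,\qquad|G(x)|\lesssim\Big(1+\frac{|\Phi(x)-\Phi(p)|}{\Theta(p,q)}\Big)^m .$$

The proof uses two published theorems.

* **Principalization [H].** Given a coherent ideal that is not identically zero near a point of a complex manifold, there is a proper modification of a neighbourhood of that point, with smooth source, on which the ideal is locally generated by a monomial in suitable coordinates.
* **Relative generation [GR].** Let $\mathcal F$ be a coherent sheaf on $Y\times\mathbb P^n$, and let $y\in Y$. For large $m$ and some neighbourhood $Y'$ of $y$, the sheaf $\mathcal F\otimes\mathcal O(m)$ is generated by its sections over $Y'\times\mathbb P^n$.

The base change in Step 1 is modelled on Abhyankar's lemma, and Step 3 on Zariski's connectedness theorem.

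*Proof.* We have $q\notin E_\Phi(p,\Theta(p,q))$. By Lemma 1, $q\notin E_\pi(p,\varepsilon\Theta(p,q))$ for one of finitely many maps $\pi=L\Phi$. Arguing by contradiction, it therefore suffices to prove the following claim.

> Suppose $p_j,q_j\to0$, $\sigma_j\to0$ and $q_j\notin E_\pi(p_j,\sigma_j)$. Put $y_j=\pi(p_j)$. Then, along a subsequence, there are holomorphic functions $G_j$ on a common ball about $0$ with $G_j(p_j)=0$, $G_j(q_j)=1$ and $|G_j|\le C(1+|\pi-y_j|/\sigma_j)^m$, where $C$ and $m$ do not depend on $j$.

If $|\pi(q_j)-y_j|\ge c\sigma_j$ along a subsequence, linear functions of $\pi-y_j$ suffice. So assume $(\pi(q_j)-y_j)/\sigma_j\to0$.

*Step 1: a change of parameters.* Choose a holomorphic function $\Delta\not\equiv0$ such that $\pi$ is an unbranched covering over $\{\Delta\ne0\}$. Expand
$$\Delta(y+s\xi)=\sum_J\frac{s^{|J|}\,\partial^J\Delta(y)}{J!}\,\xi^J,\qquad(y,s)\in\mathbb C^n\times\mathbb C .$$
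Let $k$ be the order of $\Delta$ at $0$. Near $(y,s)=0$, one coefficient is a unit times $s^k$. So the coefficients with $|J|\le k$ generate the ideal of all coefficients.

Principalize this ideal and lift the points $(y_j,\sigma_j)$ to the modification. By properness, a subsequence of the lifts converges. Take coordinates $v$ centred at the limit in which the ideal is monomial, and substitute $v=u^{\mu!}$ in each coordinate.

We obtain holomorphic functions $y(u)$ and $s(u)$ vanishing at $0$, and points $u_j\to0$ with $(y(u_j),s(u_j))=(y_j,\sigma_j)$. Moreover,
$$\Delta(y(u)+s(u)\xi)=M(u)\,\widetilde\Delta(u,\xi),$$
where $M$ is a monomial and $\widetilde\Delta(0,\cdot)\not\equiv0$.

After a rotation, write $\xi=(\xi',\xi_n)$ with $\widetilde\Delta(0,0,\xi_n)\not\equiv0$. Choose small polydiscs $U$ and $V=V'\times\{|\xi_n|<R\}$, centred at $0$, such that $|\xi|<1/2$ on $V$ and
$$\widetilde\Delta\ne0\quad\text{on }U\times V'\times\{R/2\le|\xi_n|\le R\}.$$

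*Step 2: the normalized graph.* Let $Z$ be the closure in $U\times B\times\mathbb P^n$ of the graph of
$$\xi=\frac{\pi(x)-y(u)}{s(u)},\qquad s(u)\ne0 .$$
It is an analytic set. Let $\widehat Z$ be its normalization. Where $s\ne0$, the variables $(u,x)$ are coordinates on $\widehat Z$.

The part of $\widehat Z$ where $\xi\in V$ maps properly, with finite fibres, to $U\times V$, because $\pi(x)=y(u)+s(u)\xi$ there. Along a subsequence, $(u_j,p_j)$ and $(u_j,q_j)$ therefore converge in $\widehat Z$ to points $\hat p$ and $\hat q$. Both lie over $(u,x,\xi)=(0,0,0)$.

*Step 3: $\hat p\ne\hat q$.* Suppose $\hat p=\hat q$. Let $W$ be the connected component containing this point of the part of $\widehat Z$ over $U\times V$. For large $j$, it contains $(u_j,p_j)$ and $(u_j,q_j)$.

By Weierstrass preparation, there is a proper analytic subset $\Sigma\subset U\times V'$ off which the number of distinct zeros of $\widetilde\Delta(u,\xi',\cdot)$ in $\{|\xi_n|<R\}$ is constant. Enlarge $\Sigma$ so that it contains $\{sM=0\}$. Put
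$$Y=\{(u,\xi)\in U\times V:(u,\xi')\notin\Sigma,\ \widetilde\Delta(u,\xi)\ne0\},$$
and let $W^\circ$ be the part of $W$ over $Y$. Since $W$ is normal and connected, $W^\circ$ is connected, open and dense in $W$. It is a component of the covering of $Y$ obtained by pulling back $\pi$ under $(u,\xi)\mapsto y(u)+s(u)\xi$.

The projection $Y\to(U\times V')\setminus\Sigma$ is a fibre bundle. Its fibres are discs with finitely many punctures, and $\xi_n=3R/4$ is a section. Hence the fundamental group of $Y$ is generated by the loops in any one fibre together with the loops in the section.

Loops in the section act trivially on the sheets. Indeed, the pulled-back covering is defined over the larger set $(U\setminus\{M=0\})\times V'\times\{3R/4\}$. The fundamental group of this set is generated by circles about coordinate hyperplanes. Each such circle maps to the $\mu!$-th power of a loop in the variables $v$, and there are only $\mu$ sheets.

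It follows that $W^\circ$ is connected over every fibre. Each nonempty slice $Y\cap\{u=\text{const}\}$ is connected and contains a fibre. So $W^\circ$ is also connected over each such slice.

Fix a large $j$. Since $W^\circ$ is open and dense, it contains points $(u',p')$ and $(u',q')$, with the same $u'$, arbitrarily close to $(u_j,p_j)$ and $(u_j,q_j)$. Then $p'$ and $q'$ are joined by a path on which $|\pi-y(u')|<|s(u')|/2$. If the approximation is close enough, this path and the segments $[p_j,p']$ and $[q',q_j]$ all lie in $\{|\pi-y_j|<\sigma_j\}$. This contradicts $q_j\notin E_\pi(p_j,\sigma_j)$.

*Step 4: separation.* Apply relative generation to the direct image of $\mathcal O_{\widehat Z}$, which is a coherent sheaf on $U\times B\times\mathbb P^n$. Its stalk at $(0,0,0)$ contains a germ equal to $0$ near $\hat p$ and to $1$ near $\hat q$. Therefore one of the generating sections, written in the chart $\xi\in\mathbb C^n$ as a function $H$ on $\widehat Z$, satisfies $H(\hat p)\ne H(\hat q)$.

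Over a small compact neighbourhood of $(u,x)=0$, the Fubini–Study norm of this section is bounded. This means $|H|\le C(1+|\xi|)^m$. For large $j$, the functions
$$G_j(x)=\frac{H(u_j,x)-H(u_j,p_j)}{H(u_j,q_j)-H(u_j,p_j)}$$
then satisfy the claim. ∎

## 5. Proof of Theorem C

By Narasimhan's lemma, we may change the coordinates in $\mathbb C^N$ and the defining function so that $\varrho$ has positive definite real Hessian. This does not change $\mu$. Put $r=\varrho\circ\Phi$ near $P$. After a rigid motion and a rescaling of $\varrho$, we have $P=0$, $x=(z,w)$ and $r=\operatorname{Re}w+O(|x|^2)$.

For $p\in b\Omega$ near $0$, define
$$\lambda_p(x)=2\,\partial\varrho(\Phi(p))\cdot(\Phi(x)-\Phi(p)),\qquad\tau(p,q)=|\lambda_p(q)|+\Theta(p,q)^2 .$$
Taylor's formula gives
$$r(x)-\operatorname{Re}\lambda_p(x)\approx|\Phi(x)-\Phi(p)|^2.\tag5$$

The functions $(z,\lambda_p)$ are holomorphic coordinates near $0$, uniformly in $p$. Let $\Pi_p$ be the projection onto $\{\lambda_p=0\}$ that preserves $z$. Then
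$$\Pi_p-\mathrm{id}\ \text{ and }\ \Phi\circ\Pi_p-\Phi\ \text{ are }\lambda_p\text{ times uniformly bounded holomorphic maps.}\tag6$$

We first prove $d_\alpha(p,q)\approx\tau(p,q)^\alpha$, allowing $q\in\overline\Omega$. We then prove $\tau\approx d_L^2$ on $b\Omega$.

### 5.1. The upper bound

Work in the local setting and write $\tau=\tau(p,q)$. By (5) and (6),
$$r(\Pi_px)\lesssim|\Phi(x)-\Phi(p)|^2 .$$
So, for a small constant $c$, the map $x\mapsto(\Pi_px)_t$ sends $E_\Phi(p,c\sqrt t)$ into $D_2$. For $C\tau\le t\le t_0$, Lemma 2 and (3) give
$$c_{D_2}\big(p_t,(\Pi_pq)_t\big)\lesssim(\tau/t)^{1/(2\mu)},\qquad c_{D_2}\big((\Pi_pq)_t,q_t\big)\lesssim\tau/t .$$
Since $\alpha<1/(2\mu)$, Theorem A yields
$$d_\alpha(p,q)\lesssim\int_0^\infty\min\{1,\tau/t\}^{1/(2\mu)}\,t^{\alpha-1}dt\lesssim\tau^\alpha .$$

### 5.2. The lower bound

Let $\alpha\in(0,1)$, $p\ne q$ and $t=\tau(p,q)$. There is $G\in\mathcal O(B')$ with $G(p)=0$, $G(q)=1$ and
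$$|G|\lesssim\Big(1+\frac{|\lambda_p|+|\Phi-\Phi(p)|^2}{t}\Big)^m .$$
Indeed, take $G=\lambda_p/\lambda_p(q)$ if $|\lambda_p(q)|\ge t/2$, and use Lemma 3 otherwise.

Put $g=G\,(2-\lambda_p/t)^{-m-1}$. Then $g(p)=0$ and $|g(q)|\ge3^{-m-1}$. On $B'\cap\{r<t\}$, estimate (5) gives
$$\operatorname{Re}(2-\lambda_p/t)\ge1+c|\Phi-\Phi(p)|^2/t .$$
Since also $|2-\lambda_p/t|\ge|\lambda_p|/t-2$, we have $|g|\lesssim1$ on that set.

Fix $\chi\in C_c^\infty(B')$ equal to $1$ near $0$. Cauchy's estimates give $|\nabla(\chi g)|\lesssim1/t$ on $\Omega$. For $p$ near $0$, we have $\operatorname{Re}\lambda_p\le-c$ on a fixed neighbourhood of $\overline\Omega\cap\operatorname{supp}d\chi$, and hence $|g|\lesssim t$ there. So the $\bar\partial$-closed form $g\,\bar\partial\chi$ is $O(t)$ in every Sobolev norm on $\Omega$.

Kohn's theorem [Ko] states that, on a smoothly bounded pseudoconvex domain, $\bar\partial$ can be solved with an $H^s\to H^s$ estimate for any given positive integer $s$. By Sobolev embedding, there is $\psi$ with $\bar\partial\psi=g\,\bar\partial\chi$ and $\|\psi\|_{C^1(\overline\Omega)}\lesssim t$.

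The function $f=t^\alpha(\chi g-\psi)$ is holomorphic on $\Omega$. It satisfies $|f|\lesssim t^\alpha$ and $|\nabla f|\lesssim t^{\alpha-1}$, so $[f]_\alpha\lesssim1$. Finally,
$$|f(p)-f(q)|\ge t^\alpha(3^{-m-1}-Ct)\gtrsim t^\alpha ,$$
because $t$ is small when $p$ and $q$ are near $0$.

### 5.3. Comparison with the Levi distance

For a Lipschitz curve $\gamma$ in $B$, put $\ell(\gamma)=\int|(\Phi\circ\gamma)'|$. For complex tangential curves in $b\Omega$, this is comparable to the Levi length. Any curve starting at $p\in b\Omega$ satisfies
$$\int\big|2\,\partial r(\gamma)\cdot\gamma'-(\lambda_p\circ\gamma)'\big|\lesssim\ell(\gamma)^2,\tag7$$
because $|\partial\varrho(\Phi(\gamma))-\partial\varrho(\Phi(p))|\lesssim\ell(\gamma)$.

A complex tangential curve in $B$ from $p$ to $q$ therefore has $|\lambda_p(q)|\lesssim\ell^2$ and $\Theta(p,q)\le\ell$. Curves that leave $B$ have Levi length bounded below. Hence $\tau\lesssim d_L^2$. The converse takes three steps.

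*Step 1: lifting curves.* Let $\gamma=(z,w):[0,1]\to\{\lambda_p=0\}$ start at $p$ and have small Euclidean length. Put $\ell=\ell(\gamma)$ and $\beta=\partial r(\gamma)\cdot\gamma'$. By (7), $\int|\beta|\lesssim\ell^2$.

Define $\tilde\gamma=(z,\tilde w)$ by
$$\tilde w'=-(r_z/r_w)(z,\tilde w)\cdot z',\qquad\tilde\gamma(0)=p .$$
Then $\partial r(\tilde\gamma)\cdot\tilde\gamma'=0$, so $\tilde\gamma$ is a complex tangential curve in $b\Omega$. The difference $h=\tilde w-w$ satisfies $|h'+\beta/r_w(\gamma)|\lesssim|h||z'|$. Gronwall's inequality and $r_w(0)=1/2$ give
$$\int|h'|\lesssim\ell^2,\qquad\ell(\tilde\gamma)\lesssim\ell,\qquad h(1)=-2\int\beta+o(1)\,\ell^2.\tag8$$
Here $o(1)\to0$ as $p$ and the Euclidean length of $\gamma$ tend to $0$.

*Step 2: points with the same $z$.* We claim that $d_L(p,q)\lesssim|p-q|^{1/2}$ if $p,q\in b\Omega$ are near $0$ and have the same $z$-coordinate.

Put $\phi(\zeta)=\Pi_p(p+\zeta e_1)$ and write $\Phi\circ\phi=\Phi(p)+\sum_{k\ge1}a_k\zeta^k$. For $p=0$ this map is nonconstant. So there is $k_0$ with $|a_{k_0}|\ge c$ for all $p$ near $0$. Also $|a_k|\le C^k$. Put $\sigma(R)=\sum_{k\le k_0}|a_k|R^k$ for $R\le R_0$, where $R_0$ is small and fixed.

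Let $\gamma$ be the image under $\phi$ of the loop that runs from $0$ to $R$, once around $\{|\zeta|=R\}$, and back to $0$. Then $\ell(\gamma)\lesssim\sum k|a_k|R^k\lesssim\sigma(R)$. By Stokes' theorem,
$$\frac1{2i}\int\beta=\iint_{|\zeta|<R}(r\circ\phi)_{\zeta\bar\zeta}\,dA\approx\sum k|a_k|^2R^{2k}\approx\sigma(R)^2 .$$

By (8), the lift of $\gamma$ has Levi length $\lesssim\sigma(R)$, returns to the same $z$, and decreases $\operatorname{Im}w$ by an amount $\approx\sigma(R)^2$. The reversed loop increases $\operatorname{Im}w$ by a comparable amount. These displacements are continuous in $R$, vanish at $R=0$, and are bounded below at $R=R_0$. Boundary points near $0$ are determined by $(z,\operatorname{Im}w)$, so the intermediate value theorem proves the claim.

*Step 3: general points.* Let $p\ne q$ be boundary points and put $\sigma=2\sqrt{\tau(p,q)}$. Then $q\in E_\Phi(p,\sigma)$.

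The sets $\{x\in B:|\Phi(x)-\Phi(p)|<\sigma\}$ form a globally subanalytic family. We use the triviality, triangulation and uniform finiteness theorems for such families [vdD, Chapters 9, 8 and 3]. The family is piecewise trivial, with finitely many triangulated model fibres. In a model fibre, two points of the same component are joined by a polygonal path with a bounded number of edges. Transporting these paths back gives a globally subanalytic family of paths. Along them, every real coordinate of $x$ and of $\Phi(x)$ has a uniformly bounded number of intervals of monotonicity.

Thus there is a path $\gamma_0$ from $p$ to $q$ in $E_\Phi(p,\sigma)$ with $\ell(\gamma_0)\lesssim\sigma$. Its Euclidean length is $\lesssim\operatorname{diam}E_\Phi(p,\sigma)$, which is small. By (6), the curve $\Pi_p\circ\gamma_0$ also has $\ell\lesssim\sigma$.

By (8), the lift of this curve has Levi length $\lesssim\sigma$. It ends at a point $\tilde q\in b\Omega$ with the same $z$-coordinate as $q$, and
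$$|\tilde q-q|\lesssim\sigma^2+|\lambda_p(q)|\lesssim\sigma^2 .$$
Step 2 gives $d_L(\tilde q,q)\lesssim\sigma$. Hence $d_L(p,q)^2\lesssim\tau(p,q)$.

### 5.4. The endpoint

The ellipsoid $\{|z|^{2\mu}+|w|^2<1\}$ has multiplicity $\mu$ at $P=(0,1)$. Let $\alpha=1/(2\mu)$ and $f=z\log(1-w)$. Since $|z|^{2\mu}\le2|1-w|$,
$$|\nabla f|\lesssim|1-w|^{\alpha-1}\lesssim\operatorname{dist}(\cdot,b\Omega)^{\alpha-1}.$$
So $f$ is Lipschitz-$\alpha$ by the Hardy–Littlewood lemma. For $q=(s,\sqrt{1-s^{2\mu}})$ we have $d_L(P,q)^{2\alpha}\approx s$, but $|f(P)-f(q)|\approx s\log(1/s)$. This completes the proof of Theorem C. ∎

## 6. Herbort's domain

Let $\Omega$ be smoothly bounded and pseudoconvex, and defined near $0$ by
$$\operatorname{Re}w+|z_1|^6+|z_1z_2|^2+|z_2|^6<0 .$$
Here $\Phi=(z_1^3,z_1z_2,z_2^3,w)$.

**Proposition.** *For every $\alpha<1/6$, we have $d_\alpha\approx d_L^{2\alpha}$ on $b\Omega$ near $0$.*

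*Proof.* The restriction on $\alpha$ in §5.1 came only from the exponent in Lemma 2. So it suffices to prove that lemma with exponent $1/3$. Put $u=z_1z_2$, $R=(\sigma/8)^{1/3}$ and $\theta=\Theta(p,q)$. We may assume that $|p_1|\ge|p_2|$ and that $\theta/\sigma$ is small.

Suppose $|p_1|\le R/8$. Then $E_\Phi(p,\sigma)$ contains the connected set
$$\{|z_1|<R,\ |z_2|<R,\ |u-u(p)|<\sigma/4,\ |w-w(p)|<\sigma/4\}.$$
Laurent expansion on the annuli where $(u,w)$ is constant gives
$$g=\sum_{k\ge0}g_k(u,w)z_1^k+\sum_{k\ge1}h_k(u,w)z_2^k,$$
with holomorphic coefficients satisfying $|g_k|,|h_k|\le R^{-k}$. The components of $\{|\zeta^3-p_i^3|<2\theta\}$ have diameter $\lesssim\theta^{1/3}$, so $|q_i-p_i|\lesssim\theta^{1/3}$ for $i=1,2$. Hence
$$|g(p)-g(q)|\lesssim\theta^{1/3}/R+\theta/\sigma\lesssim(\theta/\sigma)^{1/3}.$$

Suppose instead $|p_1|>R/8$, and use the coordinates $(z_1,u,w)$. For small $c$, the polydisc about $p$ with radii $(c\sigma/|p_1|^2,c\sigma,c\sigma)$ lies in $E_\Phi(p,\sigma)$. On this polydisc $|z_1^3-p_1^3|\approx|p_1|^2|z_1-p_1|$. So $E_\Phi(p,2\theta)$ lies in its $C\theta/\sigma$-dilate about $p$. The Schwarz lemma gives $|g(p)-g(q)|\lesssim\theta/\sigma$. ∎

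For example, take $p_\pm=(\pm s,\pm s,-s^4-2s^6)$. These are opposite points on the rim of one of Ravisankar's discs in the direction $(1,1,0)$, and (1) gives only $d_\alpha(p_+,p_-)\lesssim s^{4\alpha}$.

They are joined by the complex tangential curve $\vartheta\mapsto(se^{i\vartheta},se^{-i\vartheta},-s^4-2s^6)$, which has $\ell\approx s^3$. Also $|\Phi(p_+)-\Phi(p_-)|\approx s^3$. So $d_L(p_+,p_-)\approx s^3$, and the true value is
$$d_\alpha(p_+,p_-)\approx s^{6\alpha}.$$

## 7. Proof of Theorem D

Put $\delta=|r(p)|$ and $\Psi(z,w)=(F(z),w)$. Let $\mathcal S=\{(u,w):\operatorname{Re}w+|u|^2<0\}$, which is convex. The largest radius $R$ such that $\Psi(p_t)+\zeta(\Psi(q)-\Psi(p))\in\mathcal S$ for $|\zeta|<R$ is determined by $a_1R+a_2R^2=\delta+t$. Hence
$$\frac1R\approx\frac{a_1}{\delta+t}+\Big(\frac{a_2}{\delta+t}\Big)^{1/2}.$$

For the lower bound, use Theorem A with $D_1=D$. By (4),
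$$c_{D_2}(p_t,q_t)\ge c_{\mathcal S}(\Psi(p_t),\Psi(q_t))\ge1/(2R+1).$$
Integration gives the two $\omega$ terms, and linear functions give the term $|p-q|$.

For the upper bound, use Theorem A with $D_3=D$. It suffices to prove, for small $p$, $q$ and $t$, that
$$c_{D_2}(p_t,q_t)\lesssim|p-q|+1/R.\tag9$$

Choose linear coordinates $z=(z_1,z'')$ in which $F(z_1,0)$ vanishes to finite order $d$. For small $(z'',u)$, the equation $F(z_1,z'')=u$ has $d$ small roots. Their discriminant is not identically zero on $\{u=0\}$, because $F$ is square-free. After a linear change of $z''$, it is not identically zero on the $z_2$-axis. So there is a small polydisc $V$ in the variables $(z'',u,w)$, with $z_2$-radius $\varepsilon$, such that the roots are uniformly separated on $\overline V\cap\{|z_2|=\varepsilon\}$.

Let $g\in\mathcal O(D_2)$ with $|g|\le1$. Suppose $(z'',u,w)\in\overline V$ and $(u,w)\in\mathcal S$. Then $(z_1,z'',w)\in D_2$ for each of the $d$ roots $z_1$. Let
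$$\sum_{i<d}g_i(z'',u,w)\,z_1^i$$
be the Hermite interpolation polynomial of $g(\cdot,z'',w)$ at these roots. Its coefficients are holomorphic, by Hermite's contour integral formula.

On $\{|z_2|=\varepsilon\}$, Lagrange's formula gives $|g_i|\lesssim1$. The condition $(u,w)\in\mathcal S$ does not involve $z_2$, so the maximum principle extends this bound to $|z_2|<\varepsilon$. Near $0$ we therefore have
$$g(z,w)=\sum_{i<d}g_i(z'',F(z),w)\,z_1^i ,\qquad |g_i|\lesssim1 .$$
Apply the Schwarz lemma to each $g_i$, first in $z''$, and then in $(u,w)$ on the disc of radius $\min\{R,c/|p-q|\}$. This gives (9). ∎

**Remark.** The Kobayashi metric does not detect this gain. For $F=z_1^2-z_2^3$ and any $\alpha\in(0,1)$, letting $q\to p$ in Theorem D gives
$$\Big|\frac{\partial f}{\partial z_1}(0,0,-\delta)\Big|\lesssim[f]_\alpha\qquad\text{uniformly in }\delta .$$
Now let $\phi$ be an analytic disc in $D$ centred at $(0,0,-t)$. The circular means of $|F(\phi_1,\phi_2)|^2$ are at most $t$, and the coefficient of $\zeta^2$ in $F(\phi_1,\phi_2)$ is $\phi_1'(0)^2$. Thus $|\phi_1'(0)|\le t^{1/4}$, and the Kobayashi length of $\partial/\partial z_1$ at that point is at least $t^{-1/4}$. For $\alpha<1/4$, the infinitesimal form of the integral in Theorem A, computed with the Kobayashi metric, is therefore at least $c\,\delta^{\alpha-1/4}$, which is unbounded. See [E] for a related gap between the two metrics on a domain of finite type.

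## References

[CK] D.-C. Chang and S. G. Krantz, *Holomorphic Lipschitz functions and application to the $\bar\partial$-problem*, Colloq. Math. 62 (1991).

[CY] L. Chen and Y. Yuan, *Stein's theorem on infinite type domains*, arXiv:2310.11623.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[Du] Y.-H. Du, *Failure of bounded $\bar\partial$-solvability on pseudoconvex domains of finite type*, arXiv:2611.03127.

[E] A. Edigarian, *Non-comparable invariant metrics and failure of Gromov hyperbolicity on a real-analytic pseudoconvex domain*, arXiv:2610.36124.

[GR] H. Grauert and R. Remmert, *Bilder und Urbilder analytischer Garben*, Ann. of Math. 68 (1958).

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964).

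[Ko] J. J. Kohn, *Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds*, Trans. Amer. Math. Soc. 181 (1973).

[Kr] S. G. Krantz, *On a theorem of Stein*, Trans. Amer. Math. Soc. 320 (1990).

[MS] J. D. McNeal and E. M. Stein, *Mapping properties of the Bergman projection on convex domains of finite type*, Duke Math. J. 73 (1994).

[M] T. Mostowski, *Lipschitz equisingularity*, Dissertationes Math. 243 (1985).

[R] S. Ravisankar, *Tangential Lipschitz gain for holomorphic functions on domains of finite type*, arXiv:1410.0313.

[St] E. M. Stein, *Singular integrals and estimates for the Cauchy–Riemann equations*, Bull. Amer. Math. Soc. 79 (1973).
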